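\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lp}{\mathcal{L}}
\newcommand{\pt}{\partial_t}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coverings and minimal solutions]{Coverings and minimal solutions of the heat equation on graphs and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hua, M\"unch and Wojciechowski on stochastic incompleteness, the Feller property and uniform transience under regular coverings. The minimal solution of the heat equation with lifted initial value is invariant under deck transformations, so it descends to the base, where it is again minimal. This one observation handles graphs and manifolds together and needs no estimate on the heat kernel. We also show that the covering need not be regular.
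\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The heat equation on a covering space has been compared with that on its base in many works, for manifolds \cite{Elw82, Bor00, BP11, Li12, PS12} as well as for graphs \cite{CY99, HMW}. This note concerns the main result of Hua, M\"unch and Wojciechowski \cite{HMW}. They prove that a weighted graph is stochastically incomplete exactly when a regular cover of it is. They also prove that the Feller property \cite{Woj17} and uniform transience \cite{KLSW17} pass from the base to the cover, and pass back if there are finitely many sheets. For complete manifolds, the statement on stochastic incompleteness was known by probabilistic methods \cite{Elw82}. Pigola and Setti \cite{PS12} asked for a deterministic proof, and \cite{HMW} supplies one.

The earlier analytic proofs sum the heat kernel of the cover over a fiber and then identify this series with the heat kernel of the base. The identification is where the work lies. For graphs, \cite[Lemmas~4.1--4.3]{HMW} constructs an integrable majorant, differentiates the series term by term, and shows that fiber sums of Dirichlet heat kernels are subsolutions. For manifolds, \cite[Section~5]{HMW} combines an inequality of Bordoni \cite{Bor00} with the local Harnack inequality and a cut-off argument on a fundamental domain, while Li \cite[proof of Corollary~16.3]{Li12} uses the Duhamel principle. B\"ar and Pf\"affle \cite[Proposition~4.1]{BP11} also start from the series. Assuming that the base is stochastically complete, they identify its sum and show that the cover is stochastically complete.

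\smallskip
We avoid the series by lifting the initial value instead. The minimal solution on the cover is then constant on fibers, so it already is a function on the base. This gives
\[ \wt P_t(f\circ\pi)=(P_tf)\circ\pi \]
for the two heat semigroups, see Theorem~\ref{t:lift}. The proof takes a few lines and is the same for graphs and manifolds. The choice $f=1$ settles stochastic incompleteness. On a graph, taking $f$ supported at one vertex yields the series formula, convergence included, and the other assertions follow from it, see Theorem~\ref{t:main}.

The ingredients are classical. Minimality of the heat semigroup goes back to Dodziuk \cite{Dod83} and is also used in \cite{HMW}. That a minimal solution inherits the symmetries of its data is a familiar principle, used for rotations in \cite[Section~4]{PS12}. Solutions are lifted in \cite[Section~9]{PS12} to pass stochastic completeness from the cover to the base. The displayed identity is itself an integrated form of the known series formula, and our deduction of Theorem~\ref{t:main} from that formula follows \cite{HMW} in outline. What we contribute is the direct proof of the identity. No result about heat flow on coverings is assumed.

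\bigskip
Section~\ref{s:setting} recalls the construction of the heat semigroup and the definitions. Section~\ref{s:coverings} proves the identity and the theorem for graphs, and Section~\ref{s:manifolds} draws the conclusion for manifolds. In Section~\ref{s:nonregular} we remove the assumption of regularity.

\section{Setting and basic definitions}\label{s:setting}
\subsection{Laplacians and minimal solutions}
A \emph{graph} $G=(X,b,m)$ consists of a countable set $X$, a measure $m:X\to(0,\infty)$ and a symmetric function $b:X\times X\to[0,\infty)$ vanishing on the diagonal. Vertices with $b(x,y)>0$ are called neighbors. As in \cite{HMW}, graphs are connected and every vertex has finitely many neighbors. We give $X$ the discrete topology and set
\[ \Lp f(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)\big(f(x)-f(y)\big). \]
A \emph{manifold} is a connected Riemannian manifold $X$ without boundary, complete or not. In this case $m$ is the Riemannian measure and $\Lp=-\operatorname{div}\operatorname{grad}$. Unless stated otherwise, $X$ may be of either kind.

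Let $f\ge0$ be bounded and continuous on $X$. By a \emph{solution with initial value $f$} we mean a continuous function $u:X\times[0,\infty)\to[0,\infty)$ with
\[ (\Lp+\pt)u=0 \quad\text{for } t>0, \qquad u(\cdot,0)=f. \]
For $t>0$ we require $u$ to be differentiable in $t$ on a graph and smooth on a manifold. Note that solutions are non-negative by definition.

We write $p_t(x,y)$ for the minimal heat kernel, which on a graph is the kernel of $e^{-tL}$ for the Friedrichs extension $L$ of $\Lp$ from the finitely supported functions. It is positive and symmetric, and $p_{s+t}(x,y)=\int_X p_s(x,z)p_t(z,y)\,dm(z)$. We put $P_0f=f$ and
\[ P_tf(x)=\int_X p_t(x,y)f(y)\,dm(y), \qquad t>0. \]
We use the standard construction of $p$, for which see \cite{KL12} and \cite[Section~2]{Woj21} for graphs, and \cite{Dod83} and \cite{Gri09} for manifolds. Exhaust $X$ by an increasing sequence $\Omega_k$ of finite connected sets, respectively of relatively compact domains with smooth boundary, taking $\Omega_k=X$ if $X$ is compact. The construction gives the following.
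\begin{itemize}
\item[(H1)] The Dirichlet heat kernels $p^k\ge0$ of $\Omega_k$, extended by zero, increase to $p$. For $\varphi\in C_c(\Omega_k)$, the function $\int p^k_t(x,y)\varphi(y)\,dm(y)$ extends continuously to $X\times[0,\infty)$, equals $\varphi$ at $t=0$, and satisfies the heat equation on $\Omega_k\times(0,\infty)$.
\item[(H2)] For bounded continuous $f\geq 0$, the function $(x,t)\mapsto P_tf(x)$ is a solution with initial value $f$.
\end{itemize}
The next lemma is equally standard. We include the usual proof since everything below rests on it.

\begin{lemma}[Minimality]\label{l:min}
If $w$ is a solution with initial value $f$, then $P_tf\le w(\cdot,t)$ for all $t\geq0$.
\end{lemma}
\begin{proof}
Choose $\chi_k\in C_c(\Omega_k)$ with $0\le\chi_k\uparrow1$, and let $u_k$ be the function in (H1) for $\varphi=\chi_kf$. For $\eps>0$, the function $h=w-u_k+\eps t$ is non-negative where $t=0$ or $x\notin\Omega_k$. If $h$ were negative somewhere on $X\times[0,T]$, then by compactness it would attain its minimum over this set at a point of $\Omega_k\times(0,T]$. At that point $\Lp h\le0$ and $\pt h\le0$, contradicting $(\Lp+\pt)h=\eps$. Hence $u_k\le w+\eps t$. Let $\eps\to0$ and $k\to\infty$, using monotone convergence.
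\end{proof}

On a graph, the Green's function is $g(x,y)=\int_0^\infty p_t(x,y)\,dt\in(0,\infty]$.

\begin{definition}
A graph or manifold is
\begin{itemize}
\item[(SI)] \emph{stochastically incomplete} if $P_t1(x)<1$ for some (all) $x\in X$ and $t>0$.
\end{itemize}
A graph is
\begin{itemize}
\item[(FP)] \emph{Feller} if $p_t(x,\cdot)$ vanishes at infinity for some (all) $x\in X$ and $t>0$,
\item[(UT)] \emph{uniformly transient} if $\sup_{x\in X}g(x,x)<\infty$.
\end{itemize}
\end{definition}
Here a function $h\geq0$ vanishes at infinity if the set $\{h\ge\eps\}$ is finite for every $\eps>0$. We will compare base and cover at corresponding points and at the same time $t$. Our proofs therefore apply to either reading of ``some (all)'' and do not use their equivalence.

\subsection{Coverings}
Objects on the cover are marked with a tilde.

\begin{definition}
A \emph{covering} of a graph $G$ by a graph $\wt G$ is a surjection $\pi:\wt X\to X$ which maps the neighbors of each $\wt x$ bijectively onto those of $\pi(\wt x)$ and preserves the weights of edges and the measures of vertices. A \emph{covering} of manifolds is a covering map $\pi:\wt X\to X$ which is a local isometry. A \emph{deck transformation} is an automorphism $\gamma$ of the weighted graph, respectively an isometry, of $\wt X$ with $\pi\circ\gamma=\pi$. The covering is \emph{regular} if the deck transformations act transitively on every fiber $\pi^{-1}(x)$.
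\end{definition}

All fibers have the same cardinality, the \emph{number of sheets}. For a function $w$ on $X\times[0,\infty)$, we write $w\circ\pi$ for $(\wt x,t)\mapsto w(\pi(\wt x),t)$. Then
\begin{equation}\label{e:local}
\begin{gathered}
w \text{ is a solution on $X$ with initial value } f\\
\Longleftrightarrow\quad w\circ\pi \text{ is a solution on $\wt X$ with initial value } f\circ\pi.
\end{gathered}
\end{equation}
On graphs, this holds because $\pi$ is onto and $\wt\Lp(h\circ\pi)=(\Lp h)\circ\pi$, the two sums having the same terms. On manifolds, it holds because being a solution is a local condition and $\pi$ is a surjective local isometry. A deck transformation is a covering of $\wt X$ by itself, so \eqref{e:local} applies to it too.

\section{Coverings and the heat semigroup}\label{s:coverings}
\subsection{The semigroup on the base and on the cover}
We now play the minimal solutions on the two spaces against each other.

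\begin{theorem}\label{t:lift}
Let $\pi:\wt X\to X$ be a regular covering of graphs or of manifolds. For every bounded continuous $f\ge0$ on $X$ and every $t\ge0$,
\begin{equation}\label{e:lift}
\wt P_t(f\circ\pi)=(P_tf)\circ\pi.
\end{equation}
\end{theorem}
\begin{proof}
Let $u(\cdot,t)=P_tf$ and $v(\cdot,t)=\wt P_t(f\circ\pi)$. We use \eqref{e:local} and Lemma~\ref{l:min} three times.

First, $u\circ\pi$ is a solution on $\wt X$ with initial value $f\circ\pi$, so $v\le u\circ\pi$.

Second, for each deck transformation $\gamma$, the function $v\circ\gamma$ is a solution with initial value $f\circ\pi\circ\gamma=f\circ\pi$, so $v\le v\circ\gamma$. Any point of a fiber can be moved to any other by some $\gamma$. Hence $v$ is constant on fibers, that is, $v=w\circ\pi$ for a function $w$.

Third, $w$ is a solution on $X$ with initial value $f$, so $u\le w$. Altogether,
\[ v\le u\circ\pi\le w\circ\pi=v. \qedhere \]
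\end{proof}

On graphs we recover the heat kernel formula \cite[Theorem~4.4]{HMW}.

\begin{corollary}\label{c:kernel}
For a regular covering of graphs, $t>0$, $x,y\in X$ and $\wt x\in\pi^{-1}(x)$,
\begin{equation}\label{e:kernel}
p_t(x,y)=\sum_{\wt y\in\pi^{-1}(y)}\wt p_t(\wt x,\wt y).
\end{equation}
\end{corollary}
\begin{proof}
Evaluate \eqref{e:lift} at $\wt x$ for $f=1_{\{y\}}/m(y)$, and use $\wt m(\wt y)=m(y)$.
\end{proof}

\subsection{Main result}
The following is \cite[Theorem~4.6]{HMW}.

\begin{theorem}\label{t:main}
Let $\wt G$ be a regular covering of the graph $G$.
\begin{itemize}
\item[(i)] \textup{(SI)} holds for $\wt G$ if and only if it holds for $G$.
\item[(ii)] If \textup{(FP)} holds for $G$, then it holds for $\wt G$.
\item[(iii)] If \textup{(UT)} holds for $G$, then it holds for $\wt G$.
\end{itemize}
If the number of sheets is finite, the converses of \textup{(ii)} and \textup{(iii)} are also true.
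\end{theorem}
\begin{proof}
Let $\wt x\in\wt X$, $x=\pi(\wt x)$ and $t>0$.

(i) Taking $f=1$ in \eqref{e:lift} gives $\wt P_t1(\wt x)=P_t1(x)$.

(ii) For $\eps>0$, let
\[ E_\eps=\{y \mid p_t(x,y)\ge\eps\},\qquad \wt E_\eps=\{\wt y \mid \wt p_t(\wt x,\wt y)\ge\eps\}. \]
By \eqref{e:kernel}, the set $\wt E_\eps$ has at most $p_t(x,y)/\eps$ points over each $y$, and in particular none over $y\notin E_\eps$. So $\wt E_\eps$ is finite whenever $E_\eps$ is. If there are $n<\infty$ sheets, then \eqref{e:kernel} also gives $E_{n\eps}\subseteq\pi(\wt E_\eps)$, which proves the converse.

(iii) Integrating \eqref{e:kernel} over $t$ with $y=x$, we obtain
\[ g(x,x)=\sum_{\wt z\in\pi^{-1}(x)}\wt g(\wt x,\wt z)\ \ge\ \wt g(\wt x,\wt x), \]
so (UT) passes to $\wt G$. Conversely, suppose that there are $n<\infty$ sheets and that $\wt g\le C$ on the diagonal. As in the proof of \cite[Lemma~4.5]{HMW}, we use the inequality $2\wt p_t(\wt x,\wt z)\le\wt p_t(\wt x,\wt x)+\wt p_t(\wt z,\wt z)$. It follows by expanding
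\[ 0\le\sum_{\wt y\in\wt X}\big(\wt p_{t/2}(\wt x,\wt y)-\wt p_{t/2}(\wt z,\wt y)\big)^2\,\wt m(\wt y). \]
Integration over $t$ gives $\wt g(\wt x,\wt z)\le C$, and so $g(x,x)\le nC$.
\end{proof}

\section{Covering manifolds}\label{s:manifolds}
Since Theorem~\ref{t:lift} includes manifolds, the result of \cite[Theorem~5.5]{HMW} needs no further preparation. Geodesic completeness, which is assumed there, plays no role.

\begin{theorem}\label{t:manifold}
Let $\pi:\wt M\to M$ be a regular covering of manifolds. Then \textup{(SI)} holds for $\wt M$ if and only if it holds for $M$.
\end{theorem}
\begin{proof}
By \eqref{e:lift}, $\wt P_t1=(P_t1)\circ\pi$.
\end{proof}

\begin{remark}
Although we did not need it, Li's formula \cite[Theorem~5.3]{HMW}, which is \eqref{e:kernel} for manifolds, also follows. Write $q_t(\wt x,y)\in[0,\infty]$ for the right side of \eqref{e:kernel}. By \eqref{e:lift} and Tonelli's theorem, $q_t(\wt x,\cdot)$ and $p_t(x,\cdot)$ have the same integral against every bounded continuous $f\ge0$, so they agree almost everywhere. Deck transformations preserve $\wt p$ and act simply transitively on fibers, so $q_t(\wt z,y)=q_t(\wt y,\pi(\wt z))$ for $\wt y\in\pi^{-1}(y)$. The semigroup property now gives, for every $y$,
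\begin{align*}
q_{2t}(\wt x,y)&=\int_{\wt M}\wt p_t(\wt x,\wt z)\,q_t(\wt y,\pi(\wt z))\,d\wt m(\wt z)\\
&=\int_M q_t(\wt x,z)\,q_t(\wt y,z)\,dm(z)=p_{2t}(x,y).
\end{align*}
\end{remark}

\section{Non-regular coverings}\label{s:nonregular}
The proofs of Corollary~\ref{c:kernel} and of Theorems~\ref{t:main} and~\ref{t:manifold} use regularity only through \eqref{e:lift}. Passing to the universal cover removes it there as well.

\begin{proposition}
Theorem~\ref{t:lift}, Corollary~\ref{c:kernel} and Theorems~\ref{t:main} and~\ref{t:manifold} hold for every covering, regular or not.
\end{proposition}
\begin{proof}
Let $\sigma:\wh X\to\wt X$ be the universal covering, with the metric, or the weights and measure, pulled back from $\wt X$. For graphs, $\wh X$ is a locally finite tree. Both $\sigma$ and $\pi\circ\sigma$ are coverings with simply connected total space, so both are regular \cite[Section~1.3]{Hat02}. Applying Theorem~\ref{t:lift} to each of them gives
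\[ \big(\wt P_t(f\circ\pi)\big)\circ\sigma=\wh P_t(f\circ\pi\circ\sigma)=(P_tf)\circ\pi\circ\sigma. \]
Since $\sigma$ is onto, \eqref{e:lift} holds for $\pi$.
\end{proof}

\end{document}
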